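\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{exem}[subsubsection]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\fin}{\hfill$\triangle$}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Wild orbits and operator symbols]{Wild orbits and operator symbols: a short proof of quantisation}
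\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calaque--Felder--Rembado--Wentworth proved that the inverse Shapovalov form of a generalised singularity module deformation-quantises an $r$-semisimple coadjoint orbit of a truncated-current Lie group, provided that the polarisation is balanced. We give a short self-contained proof, which also removes that hypothesis.

There are two steps: (i) after a rescaling, the Shapovalov form tends to the form on a Fock space, which determines the expansion of its inverse; and (ii) on regular functions the $\ast$-product is the composition of operators, read through their symbols, and so it is associative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{}
This note gives a new proof of the quantisation theorem of~\cite{CFRW}, together with the facts about wild orbits on which it rests. We first recall the problem and the earlier work (cf.~\S~\ref{sec:background}), then state the results and describe the argument (cf.~\S~\ref{sec:results}), and finally list the contents of the sections (cf.~\S~\ref{sec:layout}).

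\subsection{Background}
\label{sec:background}

Let $G$ be a connected complex reductive group with Lie algebra $\g$, and let $r \geq 1$ be an integer. The polar part of a meromorphic $G$-connection, at a pole of order $r$, is a linear form on $\g_r = \g \otimes \C[\varepsilon]/(\varepsilon^r)$. Gauge transformations move it along a coadjoint orbit of $G_r = G\bigl(\C[\varepsilon]/(\varepsilon^r)\bigr)$. These \emph{wild orbits} are the building blocks of moduli spaces of connections on the sphere~\cite{Boa,Yam}, and quantising them is the first step in quantising such spaces~\cite{CRY}.

\subsubsection{}
Building on the fusion operators of Etingof--Varchenko~\cite{EV}, Alekseev and Lachowska~\cite{AL} obtained invariant $\ast$-products by inverting Shapovalov forms. They require a $\mathbb Z$-grading whose degree-zero part is the stabiliser $\mf l$. A multilevel wild orbit comes instead with a splitting $\g_r = \mf u^- \oplus \mf l \oplus \mf u^+$ where $\mf u^\pm$ need not be $\mf l$-stable, nor even subalgebras.

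In~\cite[\S\S~14--16]{CFRW} the construction is extended to the \emph{balanced} case, i.e., when $\mf u^\pm$ are subalgebras; the same hypothesis is made in~\cite{CRY}. That proof bounds the degrees of the entries of the Shapovalov matrix, and factorises the matrix. It then shows by induction that two projections of the inverse form are equivariant, and compares two invariant vectors in a completed triple tensor product.

\subsection{Main results}
\label{sec:results}

The terminology is recalled in \S~\ref{sec:setup}.

\begin{theo}[cf.~Thm.~\ref{thm:main}]
\label{thm:intro}
Let $\mc O \subseteq \g_r^*$ be an $r$-semisimple orbit, polarised by \emph{any} parabolic filtration, and marked by a point $\lambda$ of the corresponding stratum. Then the Shapovalov form of the finite generalised singularity modules of weights $\pm\lambda/\hbar$ is invertible, and the expansion of its inverse at $\hbar = 0$ defines a local $G_r$-invariant deformation quantisation of $\mc O$.
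\end{theo}

For balanced filtrations this is the theorem of~\cite[\S~16.7]{CFRW}, with the same $\ast$-product (cf.~Rmk.~\ref{rmk:comparison}). The extension covers every $r$-semisimple orbit, including marked orbits which have no balanced polarisation (cf.~Lem.~\ref{lem:existence} + Exmp.~\ref{ex:unbalanced}). On the way we reprove the first theorem of op.~cit., that the stabiliser of $\lambda$ is connected and determined by the stratum (cf.~Prop.~\ref{prop:connected}).

\subsubsection{}
The proof has two steps.
\begin{enumerate}
\item Set $\hbar = t^2$. The elements $tz - t^{-1}\lambda(z)$, for $z \in \g_r$, satisfy the Heisenberg relations modulo $t$. Hence the rescaled Shapovalov matrix is diagonal modulo $t$, and this replaces the degree estimates and the factorisation (cf.~Prop.~\ref{prop:fock}).
\item Regular functions on $\mc O$ are the symbols of equivariant operators, and the $\ast$-product is the composition of these operators (cf.~Prop.~\ref{prop:symbols}). This proves at once that the product is defined on $\mc O$ and that it is associative. All sums in this step are finite, so no completed tensor product is needed.
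\end{enumerate}
Both steps use the Lie bracket of the subalgebras $\mf l \oplus \mf u^\pm$, and never ask that $\mf u^\pm$ be closed under it. This is why the balancing condition disappears.

\subsubsection{}
Both steps have precedents. The first is a contraction in the sense of In\"on\"u--Wigner~\cite{IW}, followed by Wick's rule; for graded Lie algebras, a degeneration to a Heisenberg algebra is used in~\cite{EG} to prove generic nondegeneracy. The second is a form of Berezin's symbol calculus~\cite{Ber}. Its closest precedent is the work of Karolinsky--Muzykin--Stolin--Tarasov~\cite{KMST,KST}, who for semisimple $\g$ transport the product of $\operatorname{Hom}_{\g}(M, M \otimes \C[G])$ to functions on the orbit; see also Donin--Mudrov~\cite{DM}. The contribution here is to run these arguments without a triangular decomposition into subalgebras, so that they apply directly to wild orbits.

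\subsection{Layout of the paper}
\label{sec:layout}

In \S~\ref{sec:setup} we fix the data. In \S~\ref{sec:orbits} we describe the polarisations and the stabilisers. In \S~\ref{sec:shapovalov} we define the Shapovalov form and invert it. In \S~\ref{sec:quantisation} we prove Thm.~\ref{thm:intro}. Two computations with roots are postponed to \S~\ref{sec:deferred}.

\subsection{Conventions}

No result of~\cite{CFRW} or~\cite{AL} is used. We rely on the Poincar\'e--Birkhoff--Witt theorem (= PBW), and on textbook facts about roots and algebraic groups, stated where they are needed. The results of~\cite{CFRW} on quotient stratifications, simplicity criteria and flat connections are not discussed. A `$\triangle$' closes each remark and example.

\section{Lie-algebraic setup}
\label{sec:setup}

\subsection{Basic terminology}

Fix a maximal torus $T \subseteq G$, with Lie algebra $\mf t$ and root system $\Phi$. Choose root vectors with $[E_\alpha,E_{-\alpha}] = \alpha^\vee$. Write $\C_r = \C[\varepsilon]/(\varepsilon^r)$ and $\mf t_r = \mf t \otimes \C_r$. The group $G_r = G(\C_r)$ is a complex affine algebraic group with Lie algebra $\g_r$.

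\subsection{Parabolic filtrations}

A subset $\psi \subseteq \Phi$ is \emph{parabolic} if $(\psi + \psi) \cap \Phi \subseteq \psi$ and $\psi \cup (-\psi) = \Phi$. A \emph{parabolic filtration} is a chain $\psi_0 \subseteq \dots \subseteq \psi_r = \Phi$ of such subsets. We set
\[
\phi_i = \psi_i \cap (-\psi_i), \qquad \nu_i = \psi_i \setminus \phi_i = \Phi \setminus (-\psi_i),
\]
so that the $\phi_i$ increase and the $\nu_i$ decrease. There is then a vector-space splitting $\g_r = \mf u^- \oplus \mf l \oplus \mf u^+$, where
\[
\mf l = \mf t_r \oplus \bigoplus_{i < r} \bigoplus_{\alpha \in \phi_i} \C E_\alpha \varepsilon^i,
\qquad
\mf u^\pm = \bigoplus_{i < r} \bigoplus_{\alpha \in \nu_i} \C E_{\pm\alpha} \varepsilon^i .
\]
Put $\mf p^\pm = \mf l \oplus \mf u^\pm$. The filtration is \emph{balanced} if $\mf u^\pm$ are Lie subalgebras; we do \emph{not} assume this.

\subsection{Markings and strata}

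A \emph{marking} is a linear form $\lambda \in \g_r^*$ which vanishes on all the $E_\alpha \varepsilon^i$. It is encoded by the forms $\lambda_i \colon X \mapsto \lambda(X\varepsilon^i)$ on $\mf t$, where $\lambda_i = 0$ for $i \geq r$. A coadjoint orbit is \emph{$r$-semisimple} if it contains a marking. The marking lies in the \emph{stratum} of the filtration if, for $0 \leq i < r$,
\begin{equation}
\label{eq:stratum}
\lambda_i(\alpha^\vee) = 0 \quad (\alpha \in \phi_i),
\qquad
\lambda_i(\alpha^\vee) \neq 0 \quad (\alpha \in \phi_{i+1} \setminus \phi_i).
\end{equation}

The next lemma only serves to delimit the scope of Thm.~\ref{thm:intro}.

\begin{lemm}
\label{lem:existence}
Every marking lies in the stratum of some parabolic filtration.
\end{lemm}

\begin{proof}
Postponed to~\ref{proof:existence}.
\end{proof}

\begin{exem}
\label{ex:unbalanced}
Take $\g = \mf{gl}_4(\C)$ and $r = 3$. Using the trace form, let $\lambda_2 = \diag(0,0,0,1)$, $\lambda_1 = \diag(1,2,3,0)$ and $\lambda_0 = 0$. Then~\eqref{eq:stratum} forces $\phi_2$ to be of type $A_2$, and $\phi_1 = \varnothing$. Thus $\nu_1$ is a system of positive roots, and it contains two roots $\alpha,\beta \in \phi_2$ with $\alpha + \beta \in \phi_2$. The bracket of $E_\alpha \varepsilon, E_\beta \varepsilon \in \mf u^+$ is a nonzero element of $\mf l$. So no filtration for this marking is balanced. \fin
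\end{exem}

\section{Wild orbits: polarisations and stabilisers}
\label{sec:orbits}

\subsection{}
Hereafter we fix a parabolic filtration and a marking $\lambda$ satisfying~\eqref{eq:stratum}. Let $L \subseteq G_r$ be the stabiliser of $\lambda$, and let $\pi \colon G_r \to \mc O \simeq G_r/L$ be the orbit map $g \mapsto \Ad^*_g \lambda$.

\subsection{Polarisations}

Consider the alternating form $\omega(z,z') = \lambda([z,z'])$ on $\g_r$. Its radical is the Lie algebra of $L$.

\begin{lemm}[cf.~\S~11 + \S~14 of~\cite{CFRW}]
\label{lem:polarisation}
\leavevmode
\begin{enumerate}
\item The subspaces $\mf p^\pm$ are Lie subalgebras, and $\lambda$ is a character of both.
\item The radical of $\omega$ is $\mf l$.
\item There are bases $x_1,\dots,x_n$ of $\mf u^-$ and $y_1,\dots,y_n$ of $\mf u^+$, an element $\xi \in \mf t$, and integers $h_i > 0$, such that
\[
\omega(x_i,y_j) = \delta_{ij}, \qquad [\xi,x_i] = -h_i x_i, \qquad [\xi,y_i] = h_i y_i .
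\]
\end{enumerate}
\end{lemm}

\begin{proof}
Postponed to~\ref{proof:polarisation}.
\end{proof}

\subsection{Stabilisers}

\begin{prop}[cf.~\S~7 of~\cite{CFRW}, and~\S~3 of~\cite{Yam}]
\label{prop:connected}
The group $L$ is connected. It is therefore determined by $\mf l$, i.e., by the sequence $(\phi_i)_i$.
\end{prop}

\begin{proof}
Extend a nondegenerate invariant form on $\g$ by $\C_r$-bilinearity, and take the coefficient of $\varepsilon^{r-1}$. This identifies $\g_r^*$ with $\g_r$ equivariantly, and $\lambda$ with an element $X = \sum_i X_i \varepsilon^i$ of $\mf t_r$. Embed $G$ in a general linear group, with $T$ diagonal. Then $g \in G_r$ lies in $L$ if and only if its entries satisfy
\[
g_{jk}\,(X_{jj} - X_{kk}) = 0 \quad \text{in } \C_r, \qquad \text{for all } j,k.
\]
If the constant term of $g_{jk}$ is nonzero, then $g_{jk}$ is a unit, and so $X_{jj} = X_{kk}$. Hence the constant term of any $g \in L$ lies in $L$ too, and
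\[
L = (L \cap G) \ltimes \bigl(L \cap \ker(G_r \to G)\bigr).
\]

The second factor is a unipotent algebraic group over $\C$, so it is connected. For the first one, let $Z$ be the identity component of the group of those $s \in T$ such that $s_{jj} = s_{kk}$ whenever $X_{jj} = X_{kk}$. The group $L \cap G$ commutes with $Z$, and the Lie algebra of $Z$ contains all the $X_i$. Thus $L \cap G$ is the centraliser of the torus $Z$ in $G$. The centraliser of a torus in a connected affine algebraic group is connected~\cite[Cor.~11.12]{Bor}.
\end{proof}

\section{Singularity modules and Shapovalov forms}
\label{sec:shapovalov}

\subsection{Finite generalised singularity modules}

In this section, and in \S~\ref{sec:associativity}, modules and tensor products are taken over the field $K = \C(\hbar)$. Write $U$ for the enveloping algebra of $\g_r$ over $K$.

Let $M^\pm$ be the $U$-module induced from the character $\pm\lambda/\hbar$ of $\mf p^\pm$, and $w^\pm$ its canonical generator. For $I \in \mathbb Z_{\geq 0}^n$ put
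\[
x^I = x_1^{I_1} \cdots x_n^{I_n}, \qquad y^I = y_1^{I_1} \cdots y_n^{I_n}, \qquad |I| = \sum_i I_i, \qquad \hgt I = \sum_i h_i I_i,
\]
and $I! = \prod_i I_i!$. There are finitely many multi-indices of each height $\hgt I$. By PBW, the vectors $x^I w^+$ form a basis of $M^+$, and the vectors $y^J w^-$ form a basis of $M^-$. Moreover,
\begin{equation}
\label{eq:weight}
\xi \cdot (y^J w^- \otimes x^I w^+) = (\hgt J - \hgt I)\, y^J w^- \otimes x^I w^+ .
\end{equation}

\begin{lemm}[cf.~\S~3.1 of~\cite{KST}]
\label{lem:tensor}
Let $A$ be a $U$-module. Evaluation at $w^- \otimes w^+$ is a bijection from $\operatorname{Hom}_U(M^- \otimes M^+, A)$ onto the space $A^{\mf l}$ of vectors killed by $\mf l$. The morphism $\wh a$ which corresponds to $a \in A^{\mf l}$ satisfies
\begin{equation}
\label{eq:edges}
\wh a(w^- \otimes x^I w^+) = x^I a, \qquad \wh a(y^J w^- \otimes w^+) = y^J a .
\end{equation}
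\end{lemm}

\begin{proof}
The vector $w^- \otimes w^+$ is killed by $\mf l$, so it defines a morphism $U/U\mf l \to M^- \otimes M^+$. This respects the PBW filtrations. The associated graded map is (the extension to $K$ of) the algebra morphism
\[
\Sym(\g_r/\mf l) \longrightarrow \Sym(\g_r/\mf p^-) \otimes \Sym(\g_r/\mf p^+), \qquad z \longmapsto z \otimes 1 + 1 \otimes z .
\]
It is bijective, since $\g_r/\mf l \simeq \g_r/\mf p^- \oplus \g_r/\mf p^+$. Hence $M^- \otimes M^+ \simeq U/U\mf l$, which is the first statement. The second follows from $x_i w^- = 0$ and $y_j w^+ = 0$.
\end{proof}

\subsubsection{}
Taking $A = K$ and $a = 1$ gives the \emph{Shapovalov form}: the unique invariant pairing $S \colon M^- \otimes M^+ \to K$ with $S(w^- \otimes w^+) = 1$. Its matrix is
\[
S_{JI} = S(y^J w^- \otimes x^I w^+).
\]
By~\eqref{eq:weight} this vanishes unless $\hgt I = \hgt J$. So the matrix is block-diagonal, with one finite block for each height.

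\subsection{The Fock limit}

Adjoin a square root $t$ of $\hbar$.

\begin{prop}
\label{prop:fock}
The element $\wt S_{JI} = t^{|I|+|J|} S_{JI}$ lies in $\C[t]$, and its constant term is $I!\,\delta_{IJ}$.
\end{prop}

\begin{proof}
Write $\langle u \rangle = S(w^- \otimes u w^+)$ for $u \in U \otimes \C(t)$, and $\wt z = tz - t^{-1}\lambda(z)$ for $z \in \g_r$. The definition of $M^\pm$ and the invariance of $S$ give
\[
\langle \wt z\, u \rangle = 0 \quad (z \in \mf p^-), \qquad \langle u\, \wt z \rangle = 0 \quad (z \in \mf p^+),
\]
and one has $[\wt z, \wt z'] = \omega(z,z') + t\, \wt{[z,z']}$. For $z \in \mf p^+$, moving $\wt z$ to the right thus yields
\begin{equation}
\label{eq:wick}
\begin{split}
\langle \wt z\, \wt z_1 \cdots \wt z_k \rangle
={}& \sum_{j=1}^k \omega(z,z_j)\, \langle \wt z_1 \cdots \wt z_{j-1}\, \wt z_{j+1} \cdots \wt z_k \rangle \\
&+ t \sum_{j=1}^k \langle \wt z_1 \cdots \wt z_{j-1}\, \wt{[z,z_j]}\, \wt z_{j+1} \cdots \wt z_k \rangle ,
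\end{split}
\end{equation}
while for $z \in \mf p^-$ the left-hand side is zero. Since $\g_r = \mf p^- + \mf p^+$, induction on $k$ shows that $\langle \wt z_1 \cdots \wt z_k \rangle \in \C[t]$ for all $z_1,\dots,z_k \in \g_r$.

Now $\wt x_i = t x_i$ and $\wt y_i = t y_i$, so that
\[
\wt S_{JI} = \bigl\langle (-\wt y_n)^{J_n} \cdots (-\wt y_1)^{J_1}\, \wt x_1^{\,I_1} \cdots \wt x_n^{\,I_n} \bigr\rangle \in \C[t].
\]
Apply~\eqref{eq:wick} modulo $t$ to the leftmost factor, say $-\wt y_j$. As $\omega(-y_j,y_i) = 0$ and $\omega(-y_j,x_i) = \delta_{ij}$, the effect is to multiply by $I_j$, and to lower both $I_j$ and $J_j$ by one. The statement follows by induction on $|J|$, starting from $\wt S_{0I} = \delta_{0I}$.
\end{proof}

\begin{coro}
\label{cor:inverse}
Every block of $(S_{JI})$ is invertible over $K$. If $(F_{IJ})$ is the block-diagonal inverse, then expanding at $\hbar = 0$ gives a well-defined series
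\begin{equation}
\label{eq:F}
F = \sum_{I,J} F_{IJ}\, x^I \otimes y^J = \sum_{k \geq 0} \hbar^k B_k, \qquad B_k \in U\g_r \otimes_{\C} U\g_r,
\end{equation}
with $B_0 = 1 \otimes 1$ and $B_1 = \sum_i x_i \otimes y_i$.
\end{coro}

\begin{proof}
By Prop.~\ref{prop:fock} every block of $(\wt S_{JI})$ is invertible over $\C\llb t \rrb$. Hence so is every block of $(S_{JI})$ over $K$, and
\[
F_{IJ} \in t^{|I|+|J|} \bigl( \delta_{IJ}/I! + t\, \C\llb t \rrb \bigr).
\]
Only even powers of $t$ occur, because $F_{IJ} \in \C(\hbar)$, and each power occurs for finitely many pairs $(I,J)$. The block of height zero contributes $1 \otimes 1$. In the other blocks $|I|,|J| \geq 1$, so they contribute $\hbar \sum_i x_i \otimes y_i$ modulo $\hbar^2$.
\end{proof}

\section{Deformation quantisation of wild orbits}
\label{sec:quantisation}

\subsection{}
Let $\g_r$ act on functions on $G_r$ by left-invariant vector fields, i.e., $(za)(g) = \frac{d}{ds}\big|_{s=0}\, a(g e^{sz})$. Each $B_k$ is then a left-invariant bidifferential operator on $G_r$. We study the product defined by $F$ first on regular functions, and then on holomorphic ones.

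\subsection{Associativity}
\label{sec:associativity}

Let $A = K \otimes_{\C} \C[G_r]$. It is a commutative algebra on which $\g_r$ acts by derivations. Every $a \in A$ generates a finite-dimensional $U$-module, because the right translates of a regular function span a finite-dimensional space~\cite[\S~1.9]{Bor}.

Give the free $A$-module $\mc M = A \otimes M^+$ the diagonal $\g_r$-action. Extending $S$ by $A$-linearity gives a $\g_r$-linear map $S \colon M^- \otimes \mc M \to A$. By Cor.~\ref{cor:inverse}, an element of $\mc M$ is determined by its pairings with the vectors of $M^-$.

Let $\mc E$ be the algebra of those $A$-linear endomorphisms of $\mc M$ which commute with $\g_r$. The \emph{symbol} of $R \in \mc E$ is
\[
\sigma(R) = S(w^- \otimes R w^+) \in A .
\]

\begin{prop}[cf.~\S~3.1 of~\cite{KST}]
\label{prop:symbols}
The symbol map is a bijection $\mc E \to A^{\mf l}$. It turns the composition of operators into the product
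\begin{equation}
\label{eq:star}
a \ast b = \sum_{I,J} F_{IJ}\, (x^I a)(y^J b), \qquad a,b \in A^{\mf l},
\end{equation}
where the sum is finite. In particular $(A^{\mf l},\ast)$ is an associative $K$-algebra with unit~$1$.
\end{prop}

\begin{proof}
For $R \in \mc E$, the map $v \otimes m \mapsto S(v \otimes Rm)$ from $M^- \otimes M^+$ to $A$ is $\g_r$-linear. By Lem.~\ref{lem:tensor}, the symbol $a = \sigma(R)$ lies in $A^{\mf l}$, and
\begin{equation}
\label{eq:kernel}
S(v \otimes Rm) = \wh a(v \otimes m), \qquad v \in M^-, \quad m \in M^+ .
\end{equation}
This determines $R$, so $\sigma$ is injective.

Conversely, given $a \in A^{\mf l}$, define an $A$-linear operator on $\mc M$ by
\[
R_a m = \sum_{I,J} F_{IJ}\, \wh a(y^J w^- \otimes m)\, x^I w^+, \qquad m \in M^+ .
\]
The sum is finite. Indeed, $\xi$ has finitely many eigenvalues on the image $Ua$ of $\wh a$, so by~\eqref{eq:weight} one has $\wh a(y^J w^- \otimes m) = 0$ when $\hgt J$ is large. The operator $R_a$ satisfies~\eqref{eq:kernel}, since $(F_{IJ})$ inverts $(S_{JI})$. For $z \in \g_r$ it follows that
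\begin{align*}
S(v \otimes z R_a m) &= z\, \wh a(v \otimes m) - \wh a(zv \otimes m) \\
&= \wh a(v \otimes zm) = S(v \otimes R_a z m).
\end{align*}
Thus the $A$-linear operator $[z,R_a]$ vanishes on $M^+$, and so it is zero. Hence $R_a \in \mc E$, and $\sigma(R_a) = a$.

Finally, \eqref{eq:edges} gives $R_b w^+ = \sum F_{IJ}\, (y^J b)\, x^I w^+$. Using~\eqref{eq:kernel}, and~\eqref{eq:edges} again,
\[
\sigma(R_a R_b) = \sum_{I,J} F_{IJ}\, (y^J b)\, \wh a(w^- \otimes x^I w^+) = \sum_{I,J} F_{IJ}\, (x^I a)(y^J b). \qedhere
\]
\end{proof}

\subsection{Conclusion}

We identify a function on an open set $\Omega \subseteq \mc O$ with its pullback to $\pi^{-1}(\Omega)$. Recall that the Kirillov--Kostant--Souriau bracket on $\mc O$ is the invariant Poisson bracket such that $\{z,z'\} = [z,z']$, viewing $z,z' \in \g_r$ as linear functions.

\begin{theo}
\label{thm:main}
The series~\eqref{eq:F} defines a local $G_r$-invariant deformation quantisation of $\mc O$. Namely:
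\begin{enumerate}
\item each $B_k$ descends to a $G_r$-invariant holomorphic bidifferential operator on $\mc O$;
\item the formula $a \ast b = \sum_k \hbar^k B_k(a,b)$ makes formal series of holomorphic functions on $\mc O$ into a sheaf of associative $\C\llb \hbar \rrb$-algebras with unit~$1$;
\item and one has $B_0(a,b) = ab$ and $B_1(a,b) - B_1(b,a) = \{a,b\}$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose first that $a,b,c$ are restrictions of polynomials on $\g_r^*$. Their pullbacks lie in $A^{\mf l}$. Expanding Prop.~\ref{prop:symbols} at $\hbar = 0$ gives, for all $k \geq 0$ and $z \in \mf l$, the following identities on $G_r$:
\begin{equation}
\label{eq:identities}
z\, B_k(a,b) = 0, \qquad \sum_{i+j=k} B_i\bigl(B_j(a,b),c\bigr) = \sum_{i+j=k} B_i\bigl(a,B_j(b,c)\bigr).
\end{equation}
At a point $g \in G_r$ these only involve finite-order jets of $a,b,c$ at $\pi(g)$. Every such jet is the jet of a polynomial, because the linear functions include a system of local coordinates on $\mc O$. Hence~\eqref{eq:identities} holds for all holomorphic functions on any open subset of $\mc O$.

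By the first identity, $B_k(a,b)$ is constant on the fibres of $\pi$, which are connected by Prop.~\ref{prop:connected}. So it is a function on $\mc O$. Computing it along a local section of $\pi$ shows that $B_k$ is a holomorphic bidifferential operator on $\mc O$, and it is invariant because it is left-invariant on $G_r$. This proves~(1). The second identity is associativity, and $1$ is a unit since $F_{I0} = F_{0I} = \delta_{0I}$. This proves~(2).

By Cor.~\ref{cor:inverse}, $B_0$ is the pointwise product, and the antisymmetrisation of $B_1$ is an invariant bivector field. It suffices to evaluate the latter at $\lambda$, on linear functions $z,z' \in \g_r$. The derivative of the function $z$ along $x \in \g_r$, at the identity of $G_r$, is $\omega(z,x)$. So the value is
\[
\sum_i \bigl( \omega(z,x_i)\,\omega(z',y_i) - \omega(z,y_i)\,\omega(z',x_i) \bigr).
\]
This equals $\omega(z,z') = \{z,z'\}(\lambda)$. Indeed, by Lem.~\ref{lem:polarisation} both expressions vanish when $z$ or $z'$ lies in $\mf l$, and they agree on the vectors $x_i,y_j$. This proves~(3).
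\end{proof}

\begin{rema}
\label{rmk:comparison}
The product does not depend on the bases $x_i,y_i$, since the symbol map does not.

If the filtration is balanced, the monomials $x^I$ and $y^J$ are bases of $U(\mf u^-)$ and $U(\mf u^+)$. Then $F$ is by definition the formal inverse Shapovalov form $F_{\hbar^{-1}}$ of~\cite[\S~16.5]{CFRW}. Its image in $(U\g_r/U\g_r \cdot \mf l)^{\otimes 2}\llb \hbar \rrb$ is the formal bidifferential operator of~\cite[\S~16.7]{CFRW}, so the two $\ast$-products coincide. \fin
\end{rema}

\appendix

\section{Deferred proofs}
\label{sec:deferred}

\subsection{Proof of Lem.~\ref{lem:existence}}
\label{proof:existence}

Order $\C = \mathbb R^2$ lexicographically, and then its powers. Set $\psi_r = \Phi$ and
\[
\psi_i = \bigl\{ \alpha \in \Phi \ \big|\ \bigl(\lambda_{r-1}(\alpha^\vee),\dots,\lambda_i(\alpha^\vee)\bigr) \geq 0 \bigr\}, \qquad 0 \leq i < r.
\]
These sets increase with $i$. They are parabolic, because the Killing form of $[\g,\g]$ identifies each $\alpha^\vee$ with a positive multiple of $\alpha$. Finally, $\alpha \in \phi_i$ if and only if $\lambda_j(\alpha^\vee) = 0$ for all $j \geq i$, which gives~\eqref{eq:stratum}.

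\subsection{Proof of Lem.~\ref{lem:polarisation}}
\label{proof:polarisation}

The space $\mf p^\pm$ is spanned by $\mf t_r$ and by the $E_{\pm\alpha}\varepsilon^i$ with $\alpha \in \psi_i$. It is a subalgebra because the $\psi_i$ increase and are closed under sums of roots.

The subspace $\mf t_r$ lies in the radical of $\omega$, and
\[
\omega(E_\alpha \varepsilon^i, E_\beta \varepsilon^j) = \delta_{\alpha,-\beta}\, \lambda_{i+j}(\alpha^\vee).
\]
Let $d_\alpha = d_{-\alpha}$ be the least $i$ such that $\alpha \in \phi_i$. By~\eqref{eq:stratum}, $\lambda_k(\alpha^\vee)$ is zero for $k \geq d_\alpha$, and nonzero for $k = d_\alpha - 1 \geq 0$. In particular $\mf l$ lies in the radical. If $\alpha \in \psi_i$ and $-\alpha \in \psi_j$, then $i + j \geq d_\alpha$. So $\omega$ vanishes on $\mf p^+$, and likewise on $\mf p^-$, which proves~(1).

The vectors $E_{\pm\alpha}\varepsilon^i$, with $\alpha \in \nu_0$ and $0 \leq i < d_\alpha$, form a basis of $\mf u^\pm$. In these bases the pairing of $\mf u^+$ with $\mf u^-$ is block-diagonal, with blocks $\bigl(\lambda_{i+j}(\alpha^\vee)\bigr)_{0 \leq i,j < d_\alpha}$. Each block is antitriangular with nonzero antidiagonal. The pairing is therefore perfect, which proves~(2).

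Let $x_1,\dots,x_n$ be the above basis of $\mf u^-$, and $y_1,\dots,y_n$ the dual basis of $\mf u^+$. If $x_i \in \C_r E_{-\alpha}$, then $y_i \in \C_r E_\alpha$. Every parabolic subset contains a system of positive roots~\cite[Ch.~VI, \S~1.7, Prop.~20]{Bou}; choose one, $\Phi^+ \subseteq \psi_0$. Then $\nu_0 = \Phi \setminus (-\psi_0) \subseteq \Phi^+$. Any $\xi \in \mf t$ on which the simple roots take the value $1$ now satisfies~(3).

\end{document}
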